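\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\rH}{\mathrm H}
\newcommand{\rL}{\mathrm L}
\newcommand{\rC}{\mathrm C}
\newcommand{\rE}{\mathrm E}
\newcommand{\eps}{\varepsilon}
\newcommand{\bU}{\mathbf U}
\newcommand{\bu}{\mathbf u}
\newcommand{\bh}{\mathbf h}
\newcommand{\ba}{\mathbf a}
\newcommand{\bG}{\mathbf G}
\newcommand{\bS}{\boldsymbol\Sigma}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\renewcommand{\Re}{\operatorname{Re}}
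\renewcommand{\Im}{\operatorname{Im}}

\title{The Ekman spiral in primitive equations:\\
non-uniqueness of equilibria and the transitional regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the 3D primitive equations with wind stress and Coriolis force. The Ekman spiral is known to attract all solutions below the energy stability threshold. We show that it does so up to and strictly beyond this threshold, but that linear stability does not suffice. For all viscosities, depths and non-zero rotation rates there are boundary data with further equilibria. For thick Ekman layers such equilibria exist even when the spectral bound of the spiral is that of the fluid at rest. For thin Ekman layers and large horizontal viscosity the same holds for travelling waves. This answers two questions of Binz.
\end{abstract}

\section{Introduction}

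We consider an ocean layer $\T^2\times(-h,0)$, $\T=\R/2\pi\Z$, under a steady wind. The horizontal velocity $v$, the vertical velocity $w$ and the surface pressure $p$ obey the \emph{primitive equations}
\begin{equation}\label{PE}\tag{PE}
\left\{\begin{aligned}
&\partial_tv-\nu_{\rH}\Delta_{\rH}v-\nu_z\partial_z^2v+v\cdot\nabla_{\rH}v+w\partial_zv+\nabla_{\rH}p+fv^\perp=0,\\
&\partial_zp=0,\qquad \operatorname{div}_{\rH}v+\partial_zw=0 .
\end{aligned}\right.
\end{equation}
Here $\nu_{\rH},\nu_z>0$ are the viscosities, $f\neq0$ is the Coriolis parameter and $v^\perp=(-v_2,v_1)$. The boundary conditions are
\begin{equation}\label{BC}
\partial_zv=\tau,\ w=0\ \text{ at the surface},\qquad v=v_g,\ w=0\ \text{ at the bottom}.
\end{equation}
We call the constant vectors $(\tau,v_g)\in\R^4$ the \emph{boundary data}. The \emph{Ekman spiral} \cite{Ekm} is the equilibrium $v_{\rE}=v_{\rE}(z)$ determined by $\nu_zv_{\rE}''=fv_{\rE}^\perp$ and \eqref{BC}.

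\medskip
Global well-posedness of the primitive equations is due to Cao and Titi \cite{CT}; see \cite{HK,GGHHK} for mixed boundary conditions. For the Navier--Stokes equations, Giga and Saal \cite{GS} proved exponential stability of the Ekman spiral at small Reynolds number. Fischer and Saal \cite{FS} proved its instability under a numerically supported spectral assumption.

The closest work to ours is that of Binz \cite{Bin}. Let $A$ be the linearization of \eqref{PE} at $v_{\rE}$, let $s(A)$ be its spectral bound and $\alpha$ its numerical abscissa. By \cite[Theorem 2.1]{Bin}, every solution converges to $v_{\rE}$ if $\alpha<0$. The spiral is locally stable in the \emph{transitional regime} $s(A)<0\le\alpha$, and it is unstable if $s(A)>0$. Two questions are left open at the end of \cite[Section 2]{Bin}. Is the spiral the only equilibrium when $\alpha\ge0$? Does it attract all solutions in the transitional regime?

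Finite-amplitude states next to a linearly stable shear flow are well documented numerically, notably by Nagata \cite{Nag}. Bifurcation from Navier--Stokes shear flows is proved in \cite{BGH}, but the sign which makes it subcritical has been obtained numerically \cite{BDG}. In the other direction, global stability beyond the energy threshold has been studied with higher-degree Lyapunov functionals \cite{GC,FGC,DCG}.

\medskip
We show that the answer to both questions is no in general, and we enlarge the range of global convergence.
\begin{itemize}
\item Every solution converges to $v_{\rE}$ if $\alpha<\alpha_0$, for some $\alpha_0>0$.
\item For all $\nu_{\rH},\nu_z,h$ and $f\ne0$ there are boundary data with equilibria other than $v_{\rE}$.
\item For thick and for thin Ekman layers there are solutions which do not converge to $v_{\rE}$, although $s(A)$ takes its smallest possible value.
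\end{itemize}
No numerical input is used in our arguments.

\smallskip
The new solutions are plane waves whose horizontal viscous damping is much stronger than the vertical one. In this limit a single marginally stable Fourier mode acts on the mean flow as an eddy viscosity. Such mean-flow and quasilinear reductions are a classical formal tool \cite{Stu,MC}. We justify ours by a Newton argument in the style of \cite{BRR}. Marginal stability is expressed through the hydrostatic dispersion relation $\int(U-\zeta)^{-2}dz=0$, see \cite{Ren}.

The main task is to find a wave whose mean flow is unstable enough to sustain it, while the Ekman spiral with the same boundary data is stable. For thick layers we place the wave near the bottom. The Coriolis force then accumulates its small drag over the whole depth, which changes the shape of the profile near the bottom completely. For thin layers the wave moves the velocity maxima of the top and bottom layers towards resonance. We also use a single-hump stability argument from plasma physics \cite{Pen}, Wasow's theorem on the Airy function \cite{Was,Rom}, and a shift of the background profile as in \cite{DC}.

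\medskip
Section~\ref{sec:main} contains the main result. Section~\ref{sec:waves} reduces the construction of waves to an ordinary differential equation, which is solved in Section~\ref{sec:reduced}. In Section~\ref{sec:spectrum} we locate the spectrum of $A$ and complete the counterexamples. Section~\ref{sec:global} treats global convergence, and the appendix proves an estimate for Couette flow.

\section{Main result}\label{sec:main}

After rescaling $z$, $t$ and $v$ we may assume that $h=\nu_z=1$ and $\Omega=\T^2\times(0,1)$, with the bottom at $z=0$. The remaining parameters are $\nu:=\nu_{\rH}h^2/\nu_z$ and $fh^2/\nu_z$, which we again call $f$. The relative thickness of the Ekman layer is $d=(2/|f|)^{1/2}$.

Let $X_0$ be the space of $v\in\rL^2(\Omega)^2$ with $\operatorname{div}_{\rH}\int_0^1v\,dz=0$, and let $\mathbb P$ be the orthogonal projection onto it. The \emph{hydrostatic Ekman--Stokes operator} is
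\[
Av=\mathbb P\bigl(\nu\Delta_{\rH}v+\partial_z^2v-v_{\rE}\cdot\nabla_{\rH}v-wv_{\rE}'-fv^\perp\bigr),\qquad w=-\int_0^z\operatorname{div}_{\rH}v,
\]
with domain $X_1=\{v\in\rH^2\cap X_0: v|_{z=0}=0,\ \partial_zv|_{z=1}=0\}$. We put
\[
s(A)=\sup\Re\sigma(A),\qquad \alpha=\sup\{\Re\langle Av,v\rangle: v\in X_1,\ \|v\|_{\rL^2}=1\}.
\]
A \emph{strong solution} is one with $v-v_{\rE}\in\rH^1(0,T;X_0)\cap\rL^2(0,T;X_1)$. It is \emph{global} if this holds for all finite $T$.

\begin{thm}[Dynamics beyond the energy threshold]\label{thm:main}
\leavevmode
\begin{enumerate}[(a)]
\item Let $\nu>0$ and $f\ne0$. For all boundary data and all $v_0\in\rH^1\cap X_0$ with $v_0|_{z=0}=v_g$ there is a unique global strong solution. There is $\alpha_0=\alpha_0(\nu,f)>0$ such that, if $\alpha<\alpha_0$, then $s(A)<0$ and every such solution converges exponentially to $v_{\rE}$ in $\rH^1(\Omega)$.
\item For every $\nu>0$ and $f\neq0$ there are boundary data admitting an equilibrium $v\in\rH^2(\Omega)$ different from $v_{\rE}$. There are also boundary data with $s(A)>0$.
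\item For every $\nu>0$ and $M\ge1$ there is $f_0>0$ with the following property. If $0<|f|\le f_0$, there are boundary data $(\tau,v_g)$ admitting an equilibrium $v\in\rH^2(\Omega)$ different from $v_{\rE}$, although
\[
s(A)=-\pi^2/4\quad\text{for the data }(R\tau,Rv_g)\text{ and every }R\in[1/M,M].
\]
\item There is $f_1>0$ such that, if $|f|\ge f_1$ and $\nu\ge\nu_1(f)$, there are boundary data with $s(A)=-\pi^2/4$ admitting a non-stationary travelling wave in $\rH^2(\Omega)$.
\end{enumerate}
\end{thm}

\begin{rem}[Optimal spectral gap]\label{rem:gap}
The horizontally constant modes of $A$ have the eigenvalues $-(j+\frac12)^2\pi^2\pm if$, $j\ge0$. Hence $s(A)\ge-\pi^2/4$ for all data, with equality for the fluid at rest. Thus no satisfiable upper bound on $s(A)$ guarantees global convergence for all $\nu$ and $f$. We also prove that $s(A)<\alpha$ unless $\alpha=-\pi^2/4$, see Lemma~\ref{lem:gap}. Whether equality holds was left open in \cite{Bin}.
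\end{rem}

The data in (c) and (d) satisfy $\alpha\ge\alpha_0$ by (a). Moreover, $\alpha$ is a continuous function of the data which takes all positive values (Section~\ref{sec:global}). This gives the following.

\begin{cor}[Transitional regime]
For all $\nu>0$ and $f\ne0$, the transitional regime contains a non-empty open set of boundary data for which $v_{\rE}$ attracts all solutions. For $\nu,f$ as in (c) or (d), it also contains data for which it does not.
\end{cor}

We do not know whether linear stability fails to imply global convergence for \emph{every} pair $(\nu,f)$. In particular, (c) and (d) do not cover intermediate values of $|f|$.

\section{Plane waves and the reduced system}\label{sec:waves}

Fix $k_0\in\Z^2\setminus\{0\}$, $c\in\R$ and $b\ge0$, and put
\[
K=|k_0|,\qquad e=k_0/K,\qquad \eps=1/(\nu K^2),\qquad \theta=k_0\cdot x-ct/\eps .
\]
We look for solutions of the form
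\begin{equation}\label{ansatz}
v=\nu K\bigl((U+b\sqrt\eps\,u)\,e+f^{-1}(Q+b\sqrt\eps\,q)\,e^\perp\bigr).
\end{equation}
Here $\bU=(U,Q)$ depends on $z$, while $\bu=(u,q)$ depends on $(\theta,z)\in\T\times(0,1)$ and has $\theta$-mean $\langle\bu\rangle=0$. In this section we write $w=w[\bu]=-\int_0^zu_\theta$ and $J\bu=(-q,f^2u)$. Then $v$ solves \eqref{PE} provided that, for some $p=p(\theta)$,
\begin{gather}
\bU''-J\bU=b^2\langle w\bu\rangle',\label{mean}\\
(U-c)\bu_\theta+w\bU'-\bu_{\theta\theta}+(p_\theta,0)=\eps(\bu_{zz}-J\bu)-b\sqrt\eps\,\bigl(u\bu_\theta+w\bu_z-\langle w\bu\rangle'\bigr),\label{fluct}
\end{gather}
together with $\int_0^1u\,dz=0$, $\bu|_{z=0}=0$ and $\bu_z|_{z=1}=0$. These equations make sense for $f=0$ as well.

The boundary data are read off from $\bU(0)$ and $\bU'(1)$. The corresponding Ekman spiral is $v_{\rE}=\nu K(U_{\rE}e+f^{-1}Q_{\rE}e^\perp)$, where
\begin{equation}\label{UE}
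\bU_{\rE}''=J\bU_{\rE},\qquad \bU_{\rE}(0)=\bU(0),\qquad \bU_{\rE}'(1)=\bU'(1).
\end{equation}
Problem \eqref{UE} is uniquely solvable for all $f\in\R$, continuously in $f$.

For non-real $\zeta$ define the \emph{dispersion function}
\[
I(U;\zeta)=\int_0^1\frac{dz}{(U-\zeta)^2}.
\]
The limit $\eps\to0$ will lead to the \emph{reduced system}
\begin{equation}\label{red}
(1+D)U''=-Q,\qquad \bigl((1+D)Q'\bigr)'=f^2U,\qquad D=\frac{b^2}2|\eta|^2,\qquad \eta=\int_0^z\frac{dz'}{(U-c-i)^2}.
\end{equation}
Its solutions are parametrized analytically by the Cauchy data $\ba=(\bU(0),\bU'(0))\in\R^4$. We call a solution a \emph{reduced wave} if
\begin{enumerate}[(i)]
\item $I(U;c+i)=0$;
\item the map $\ba\mapsto I(U;c+i)$ has real rank two at this solution;
\item $I(U;c+in)\neq0$ for all integers $n\ge2$.
\end{enumerate}
Conditions (ii) and (iii) are open, since $\Re I(U;c+in)<0$ for $n>\|U-c\|_\infty$.

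\begin{prop}[Persistence]\label{prop:persist}
Let $\bU^0$ be a reduced wave with parameters $f^0\in\R$, $b$, $c$. If $\eps>0$ and $|f-f^0|$ are small, then \eqref{mean}--\eqref{fluct} has an $\rH^2$-solution with the same $b$ and $c$, and the first Fourier mode of $\bu$ is non-zero. Moreover, $\bU_{\rE}\to\bU^0_{\rE}$ in $\rC^2$ as $(\eps,f)\to(0,f^0)$.
\end{prop}

\begin{proof}
\emph{Step 1: Weak formulation.} Let $\|\cdot\|$ be the $\rL^2$-norm. Let $Z$ be the space of $\bu\in\rL^2_z\rH^1_\theta$ with $\langle\bu\rangle=0$ and $\int_0^1u\,dz=0$, normed by $\|\bu_\theta\|$. Let $Z_\eps$ be the dense subspace of $\bu\in\rH^1$ vanishing at $z=0$, with norm $\|\bu\|_\eps^2=\|\bu_\theta\|^2+\eps\|\bu_z\|^2$. We have
\begin{equation}\label{aniso}
\|w\|_{\rL^\infty_z\rL^2_\theta}+\|\bu\|_{\rL^2_z\rL^\infty_\theta}\le C\|\bu_\theta\|,\qquad
\|\bu\|_{\rL^\infty_z\rL^2_\theta}\le C\eps^{-1/4}\|\bu\|_\eps .
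\end{equation}
We write \eqref{mean} as
\begin{equation}\label{mean2}
\bU'=b^2\langle w\bu\rangle+\bS,\qquad \bS'=J\bU,\qquad (\bU(0),\bS(0))=\ba .
\end{equation}
This determines $\bU\in\rH^1$ linearly from $\ba\in\R^4$ and $\langle w\bu\rangle\in\rL^2$. Define
\begin{align*}
F_0(\bu,\ba)[\bphi]&=\int\bu_\theta\cdot\bphi_\theta+\bigl((U-c)\bu_\theta+w\bU'\bigr)\cdot\bphi,\\
F_\eps(\bu,\ba)[\bphi]&=F_0(\bu,\ba)[\bphi]+\eps\int(\bu_z\cdot\bphi_z+J\bu\cdot\bphi)+b\sqrt\eps\,B(\bu,\bu,\bphi),
\end{align*}
where $B(\bu,\bh,\bphi)=\int(u\bh_\theta+w[\bu]\bh_z)\cdot\bphi$. The weak form of \eqref{fluct} is $F_\eps=0$ in $Z_\eps^*$. The form $B$ is antisymmetric in its last two arguments, and \eqref{aniso} gives
\begin{equation}\label{B}
\sqrt\eps\,|B(\bu,\bh,\bphi)|\le C\|\bu\|_\eps\bigl(\eps^{1/4}\|\bh_\theta\|+\eps^{1/2}\|\bh_z\|\bigr)\|\bphi\|_{\rL^2_z\rL^\infty_\theta}.
\end{equation}
Hence $F_0\colon Z\times\R^4\to Z^*$ and $F_\eps\colon Z_\eps\times\R^4\to Z_\eps^*$ are polynomial maps, with bounds independent of $\eps\le1$.

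\smallskip
\emph{Step 2: The limit problem.} Let $f=f^0$. For $\bu=\Re((\phi',\chi)e^{i\theta})$ with $\phi(0)=0$, the conditions $\bu\in Z$ and $F_0=0$ mean that $\phi(1)=0$ and, for some $P\in\C$,
\begin{equation}\label{first}
(U-c-i)\phi'=U'\phi+P,\qquad (U-c-i)\chi=Q'\phi .
\end{equation}
In \eqref{mean2} we then have $\langle w\bu\rangle=\frac12\Im(\phi\bar\phi',\phi\bar\chi)$. Equations \eqref{mean2} and \eqref{first} can be solved for $\phi',\chi,\bU'$, dividing only by $U-c-i$ and by $1+\frac{b^2}{2}|\phi|^2|U-c-i|^{-2}$. So they form a regular initial value problem with data $(\ba,P)\in\R^6$.

For $P=1$ we get $\phi=(U-c-i)\eta$, $\chi=Q'\eta$ and $\phi''=U''\eta$. Therefore
\[
\langle wu\rangle'=-\tfrac12|\eta|^2U'',\qquad \langle wq\rangle=-\tfrac12|\eta|^2Q',
\]
and \eqref{mean} becomes \eqref{red}. By (i), the reduced wave gives a zero $(\bu^0,\ba^0)$ of $F_0$ with $\bu^0\ne0$.

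We claim that the kernel of $F_0'(\bu^0,\ba^0)$ has dimension four. As $\bu^0$ is a first harmonic, the modes $n\ge2$ of a kernel element decouple. They solve \eqref{first} with $in$ in place of $i$, so they vanish by (iii). The first harmonic solves the variational equation of the above initial value problem, with $\delta\phi(1)=0$. By (ii) these are two independent conditions on six parameters, which proves the claim. Fix a continuous linear map $\ell\colon Z\times\R^4\to\R^4$ that is injective on the kernel.

\smallskip
\emph{Step 3: Uniform invertibility.} By density there are $\bu^\eps\in Z_\eps$ with $\bu^\eps\to\bu^0$ in $Z$ and $\sqrt\eps\|\bu^\eps_z\|\to0$. By \eqref{B}, $\|F_\eps(\bu^\eps,\ba^0)\|_{Z_\eps^*}\to0$ as $(\eps,f)\to(0,f^0)$. Put $L_\eps=(F_\eps'(\bu^\eps,\ba^0),\ell)$. Apart from the scalar product of $Z_\eps$, all terms of $F_\eps'$ are controlled by the norm of $\bphi$ in $\rL^2_z\rL^\infty_\theta$, into which $Z_\eps$ embeds compactly. So $L_\eps$ is Fredholm of index zero.

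Suppose that $\|\bh_j\|_{\eps_j}+|\ba_j|=1$ and $\|L_{\eps_j}(\bh_j,\ba_j)\|\to0$ along a sequence $(\eps_j,f_j)\to(0,f^0)$. Test with a fixed $\bphi\in Z_1$. The terms containing $\eps$ tend to zero, by \eqref{B} and antisymmetry. Thus every weak limit of $(\bh_j,\ba_j)$ in $Z\times\R^4$ is annihilated by $F_0'(\bu^0,\ba^0)$ and by $\ell$. It follows that $\bh_j\rightharpoonup0$ and $\ba_j\to0$.

Write $w[\bh_j]=-\partial_\theta m_j$, where $m_j$ is the primitive in $z$ of the first component of $\bh_j$. It is bounded in $\rH^1_z\rH^1_\theta$, so $m_j\to0$ in $\rL^\infty_z\rL^2_\theta$. Integration by parts in $\theta$ gives
\[
\int w[\bh_j]\,(\bU^0)'\cdot\bh_j\to0,\qquad \langle w[\bh_j]\bu^0\rangle\to0\ \text{ in }\rL^2 .
\]
The variation $\delta\bU_j$ of $\bU$ tends to zero weakly in $\rH^1$, hence uniformly. By \eqref{mean2}, $\delta\bU_j'=b^2\langle w[\bu^0]\bh_j\rangle+o(1)$ in $\rL^2$. Now test with $\bh_j$. We have $B(\bu^{\eps_j},\bh_j,\bh_j)=0$, and $\sqrt{\eps_j}B(\bh_j,\bu^{\eps_j},\bh_j)\to0$ by \eqref{B}. We obtain
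\[
\|\bh_j\|_{\eps_j}^2+2\pi b^2\|\langle w[\bu^0]\bh_j\rangle\|_{\rL^2(0,1)}^2\to0,
\]
a contradiction. Hence $L_\eps^{-1}$ is uniformly bounded.

\smallskip
\emph{Step 4: Conclusion.} The Newton--Kantorovich theorem gives a zero $(\bu,\ba)$ of $F_\eps$ at distance $o(1)$ from $(\bu^\eps,\ba^0)$. In particular, the first mode of $\bu$ is non-zero, and $\bU(0)$ and $\bS(1)$ converge.

By \eqref{aniso}, the quadratic terms in \eqref{fluct} lie in $\rL^2_z\rL^1_\theta\subset\rL^2_z\rH^{-3/4}_\theta$. The energy estimate for each Fourier mode gives $\bu_\theta,\bu_z\in\rL^2_z\rH^{1/4}_\theta\subset\rL^2_z\rL^4_\theta$. Then $u,w\in\rL^\infty_z\rL^4_\theta$, and the quadratic terms lie in $\rL^2$. The $\rH^2$-regularity of the hydrostatic Stokes problem \cite{HK} yields $\bu\in\rH^2$, and \eqref{mean2} yields $\bU\in\rH^2$. Finally $\bU'(1)=\bS(1)$, so $\bU_{\rE}\to\bU_{\rE}^0$.
\end{proof}

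\section{Reduced waves}\label{sec:reduced}

If $g$ is analytic near $0$ and $r>0$ is small, the residue theorem gives
\begin{equation}\label{res}
\int_{-r}^r\frac{g(s)\,ds}{(s^2+\xi)^2}=\frac\pi2\,g(0)\,\xi^{-3/2}+O(|\xi|^{-1})\qquad\text{as }\xi\to0\text{ in }\C\setminus(-\infty,0].
\end{equation}

\begin{lem}[An unstable cubic]\label{lem:cubic}
Let $Y(t)=t^2+t^3$. There is $t_0\in(-1,-\frac34)$ such that $I_\infty(\zeta)=\int_{t_0}^\infty(Y-\zeta)^{-2}dt$ has a simple zero $\zeta_*$ with $\Im\zeta_*>0$, and $I_\infty(\Re\zeta_*+in\Im\zeta_*)\neq0$ for all integers $n\ge2$.
\end{lem}

\begin{proof}
For small $\mu>0$ choose $t_0$ near $-1$ with $Y(t_0)=\mu$. Put $\zeta=\mu+\mu^{3/2}\xi$ with $\Im\xi>0$. On $(t_0,-\frac34)$ substitute $Y=\mu+\mu^{3/2}s$, noting that $Y'\ge\frac3{16}$ there and $Y'(-1)=1$. Near $t=0$ substitute $Y=s^2$ and use \eqref{res}. The rest of the integral stays bounded. Therefore
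\[
\mu^{3/2}I_\infty(\mu+\mu^{3/2}\xi)\to-\frac1\xi-\frac{i\pi}2\qquad(\mu\to0),
\]
locally uniformly in $\xi$. The limit has the single simple zero $2i/\pi$. So for small $\mu$ there is a simple zero $\zeta_*$, depending analytically on $\mu$. For each $n\ge2$, the function $\mu\mapsto I_\infty(\Re\zeta_*+in\Im\zeta_*)$ is real analytic, and by the same limit it is not identically zero. Choose $\mu$ outside the countable set of zeros of these functions.
\end{proof}

For $\zeta$ near $\zeta_*$ we put $Y_\zeta(y)=(Y(t_0+y)-\Re\zeta)/\Im\zeta$. Then $|Y_\zeta(y)-i|\gtrsim(1+y)^3$ for $y\ge0$, and
\begin{equation}\label{Yzeta}
\int_0^\infty(Y_\zeta-in)^{-2}dy=(\Im\zeta)^2I_\infty(\Re\zeta+in\Im\zeta).
\end{equation}

\begin{prop}[Arbitrary rotation]\label{prop:all}
For every $f\neq0$ and all sufficiently small $b\ge0$ there is a reduced wave with $c=0$.
\end{prop}

\begin{proof}
For $b=0$, system \eqref{red} reads $U''''=-f^2U$, $Q=-U''$. For large $L$, let $U$ be the solution whose third-order Taylor polynomial at $0$ is $Y_\zeta(Lz)$. Then
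\[
U=Y_\zeta(Lz)+O\bigl(z^4(1+Lz)^3\bigr),\qquad |\nabla_\zeta U|\lesssim1+|U| .
\]
Hence $|U-in|\gtrsim(1+Lz)^3$ on an interval $[0,z_1]$ independent of $L$. On $[z_1,1]$, the function $L^{-3}U$ converges in $\rC^1$ to a non-zero multiple of $\cosh\frac zd\sin\frac zd-\sinh\frac zd\cos\frac zd$, whose positive zeros are simple. So $\int_{z_1}^1|U-in|^{-2}=O(L^{-3})$. By dominated convergence, $LI(U;in)$ converges to \eqref{Yzeta} as $L\to\infty$, in $\rC^1$ with respect to $\zeta$.

For large $L$ we thus obtain $\zeta(L)\to\zeta_*$, analytic in $L$, for which (i) and (ii) hold. For each $n\ge2$, the function $L\mapsto I(U;in)$ is analytic and non-zero for large $L$. So (iii) holds for all but countably many $L$. By (ii) and the implicit function theorem, the wave continues to small $b>0$.
\end{proof}

\begin{prop}[Thick Ekman layers]\label{prop:thick}
For $f=0$ there is a reduced wave with $c=0$ and $b>0$ such that $Q_{\rE}'$ is a non-zero constant and $I(U_{\rE};\cdot)$ has no non-real zeros.
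\end{prop}

\begin{proof}
\emph{Step 1: The wave.} We work in the variable $y=Lz$. For a small bounded continuous function $D$ on $[0,\infty)$ put
\[
s(y)=\int_0^y\frac{dy'}{1+D},\qquad U(y)=Y_\zeta(0)+\int_0^yY_\zeta'(s(y'))\,dy',\qquad Q=-Y_\zeta''(s).
\]
Then $(1+D)U''=-Q$ and $(1+D)Q'=-6/\Im\zeta$. The map $(D,\zeta)\mapsto U$ is smooth with values in the space normed by $\sup(1+y)^{-3}|U|$. Hence $(U-i)^{-2}\in\rL^1(0,\infty)$ depends smoothly on $(D,\zeta)$. By the implicit function theorem,
\[
D(y)=\beta\,\Bigl|\int_0^y(U-i)^{-2}\Bigr|^2
\]
has a solution $D=O(\beta)$ for small $\beta\ge0$, smooth in $(\zeta,\beta)$. The pair $(U(Lz),L^2Q(Lz))$ solves \eqref{red} with $f=c=0$ and $b^2=2\beta L^2$.

As $(\beta,L)\to(0,\infty)$, the integral $\int_0^L(U-in)^{-2}dy$ converges to \eqref{Yzeta} in $\rC^1$ with respect to $\zeta$. So there is $\zeta(\beta,L)\to\zeta_*$ for which (i) and (ii) hold. It is real analytic in $(\beta,L)$, because \eqref{red} is an analytic differential equation. As before, (iii) holds outside a null set of pairs $(\beta,L)$. We choose a pair outside this set with $\beta$ small and $\beta L$ large.

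\smallskip
\emph{Step 2: The Ekman profile.} Let $m=L-s(L)=\int_0^LD/(1+D)$, so that $\beta\lesssim m\lesssim\beta L$. Since $D(L)=0$, problem \eqref{UE} has, in the variable $y$, the solution
\[
Q_{\rE}=-Y_\zeta''(y),\qquad U_{\rE}'=\frac{Y'(t_0+y)-\Lambda}{\Im\zeta},\qquad \Lambda=Y'(t_0+L)-Y'(t_0+L-m).
\]
In particular $Q_{\rE}'\ne0$. Since $\Lambda$ is comparable to $mL$, we have $\beta L\lesssim\Lambda\lesssim\beta L^2$. Substitute $\xi=(t_0+y+\frac13)/(\Lambda+\frac13)^{1/2}$. Then $U_{\rE}$ is a non-constant affine function of
\[
H(\xi)=\xi^3-\xi,\qquad -\xi_-<\xi<\xi_+,\qquad 0<\xi_-\lesssim(\beta L)^{-1/2},\quad \xi_+\gtrsim\beta^{-1/2}.
\]

Let $u_0=H(1/\sqrt3)$ be the minimum of $H$ on this interval, and let $\rho(u)=\sum_{H(\xi)=u}|H'(\xi)|^{-1}$ be the density of its values. We claim that $\rho$ is non-increasing on $(u_0,\infty)$. The two endpoints produce downward jumps. Elsewhere $\rho'=-\sum H''/|H'|^3$, and positive preimages contribute negative terms. A negative preimage contributes $O(\xi_-)$. It is accompanied by a preimage near $1$, which contributes $-\frac34+O(\xi_-)$. This proves the claim.

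Hence $\rho=\int\mathbf 1_{(u_0,t)}\,d\lambda(t)$ for a positive measure $\lambda$, and
\[
(u_0-\zeta')\int_{-\xi_-}^{\xi_+}\frac{d\xi}{(H-\zeta')^2}=\int\frac{t-u_0}{t-\zeta'}\,d\lambda(t).
\]
For non-real $\zeta'$ the right-hand side has non-zero imaginary part.
\end{proof}

\begin{prop}[Thin Ekman layers]\label{prop:thin}
For every sufficiently large $f>0$ there is a reduced wave with $b,c>0$ such that $W_{\rE}=(U_{\rE},Q_{\rE}/f)$ satisfies
\[
I\bigl(k\cdot W_{\rE}/|k|^2;\zeta\bigr)\neq0\qquad\text{for all }k\in\Z^2\setminus\{0\}\text{ and }\Im\zeta\ge1 .
\]
\end{prop}

\begin{proof}
Write $W=U+iV$ with $V=Q/f$. The first two equations of \eqref{red} become
\begin{equation}\label{W}
W''-ifW=-DU''-i(DV')',\qquad f=2/d^2 .
\end{equation}
Let $\Gamma(s)=(1+i)e^{-(1+i)s}$. Its real part $e^{-s}(\cos s+\sin s)=1-s^2+O(s^3)$ has the critical points $j\pi$, with values $(-1)^je^{-j\pi}$. We start from the Ekman spiral
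\[
W=\Gamma\bigl(\tfrac zd-s_0\bigr)+(1+\delta d^{2/3})\,\Gamma\bigl(\tfrac{1-z}d-s_0\bigr).
\]
The parameters $s_0,\delta\in(0,1)$ are small and will be fixed before $d\to0$. Up to sign, the components of $W$ are $U_\vartheta=\Re(e^{i\vartheta}W)$ with $0\le\vartheta<\pi$. Note that $e^{i\vartheta}\Gamma(s)=e^{-\vartheta}\Gamma(s-\vartheta)$.

\smallskip
\emph{Step 1: Zeros of the dispersion function.} The zeros of $I(U_\vartheta;\cdot)$ are bounded, since $U_\vartheta$ is. Let $|\zeta|\le C$ and $\Im\zeta\ge d^{2/3}$. Put $E=e^{-z/d}+e^{-(1-z)/d}$, so that $|U_\vartheta|\le C_1E$. The set $S=\{C_1E\ge|\zeta|/2\}$ has measure $O(d\log\frac1d)$, and the integral of $|\zeta^2(U_\vartheta-\zeta)^{-2}-1|$ over its complement is $O(d)$.

On $S$ we have $d|U_\vartheta'|+d^2|U_\vartheta''|\gtrsim E$ and $d^j|U_\vartheta^{(j)}|\lesssim E$ for $j\le3$. So within each subinterval of length $d$, the set $\{|U_\vartheta-\Re\zeta|<t\}$ has measure $O(d\sqrt{t/E})$. This subinterval therefore contributes $O(dE^{-1/2}(\Im\zeta)^{-3/2})$ to $\int|U_\vartheta-\zeta|^{-2}$. Summing a geometric series, we obtain
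\begin{equation}\label{crude}
\int_0^1\bigl|\zeta^2(U_\vartheta-\zeta)^{-2}-1\bigr|\,dz\lesssim d\log\tfrac1d+d\,(|\zeta|/\Im\zeta)^{3/2}.
\end{equation}
Thus for small $d$, a zero with $\Im\zeta\ge d^{2/3}$ satisfies $|\zeta|\gtrsim1$ and $\Im\zeta\le C_0d^{2/3}$, with absolute constants.

Choose $s_0$ so small that $s_0+\vartheta<\pi$ for the finitely many directions $\vartheta$ of lattice vectors with $|k|\le C_0$, and fix one such $\vartheta$. As $d\to0$, the critical values of $U_\vartheta$ tend to $\sigma=(-1)^je^{-\vartheta-j\pi}$, $j\ge0$. Each is attained once near each wall, and not on the wall. For $|\zeta|\gtrsim1$, the parts of $S$ away from the critical points contribute $O(d/\Im\zeta)=o(1)$ to $\zeta^2I-1$. So the zeros in question can only accumulate at the values $\sigma$. For $\zeta=\sigma(1+d^{2/3}\xi)\to\sigma$ we have $|\Im\xi|\ge1$, and \eqref{res} gives
\[
\zeta^2I(U_\vartheta;\zeta)=1+\tfrac\pi2\bigl(\xi^{-3/2}+(\xi-\delta)^{-3/2}\bigr)+o(1).
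\]
For small $\delta$ the limit function has exactly one zero $\xi_\delta$ with $\Im\xi\ge1$. This zero is simple and tends to $\xi_0=\pi^{2/3}e^{2\pi i/3}$ as $\delta\to0$, where $\Im\xi_0>1$.

Consequently, for small $d$, the function $I(U;\cdot)$ has a simple zero $\zeta_0=1+d^{2/3}(\xi_\delta+o(1))$. All other zeros, in all of the above directions, have smaller imaginary part. Using the bound $C_0d^{2/3}$ for $|k|>C_0$, we conclude that
\begin{equation}\label{top}
I(k\cdot W/|k|;\zeta)=0\quad\Longrightarrow\quad\Im\zeta\le|k|\Im\zeta_0\qquad(k\in\Z^2\setminus\{0\}).
\end{equation}

\smallskip
\emph{Step 2: Correction of the mean flow.} For fixed $d$ and small $\beta$, the implicit function theorem gives $(W_\beta,\zeta_\beta)$ near $(W,\zeta_0)$ with the following properties: $W_\beta$ has the same boundary data as $W$, $I(U_\beta;\zeta_\beta)=0$, and \eqref{W} holds with $D=\beta|\eta|^2$, $\eta=\int_0^z(U_\beta-\zeta_\beta)^{-2}$. Let a dot denote the derivative at $\beta=0$. In the variable $s=z/d$,
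\[
\int(\dot W'\psi'+2i\dot W\psi)=\int|\eta|^2(U''\psi-iV'\psi')\qquad\text{for all }\psi\in\rH^1(0,1/d),\ \psi(0)=0 .
\]
By \eqref{crude}, $\eta$ is bounded uniformly in $d$. Taking $\psi=\overline{\dot W}$ shows that $\dot W$ is uniformly bounded in $\rH^1(0,1/d)$.

Now measure $s$ from either wall and let $d\to0$. By \eqref{res} and $\eta|_{z=1}=0$, the weight $|\eta|^2$ tends to $\frac{\pi^2}4|\xi_\delta|^{-3}\mathbf 1_{s>s_0}$ at the bottom and to $\frac{\pi^2}4|\xi_\delta-\delta|^{-3}\mathbf 1_{s>s_0}$ at the top. So $\dot W$ converges locally uniformly to the solutions of the corresponding coercive problems on the half-line. Let $\gamma_b$ and $\gamma_t$ be the values of the limits of $\dot U$ at $s=s_0$.

As $(s_0,\delta)\to0$, both weights tend to $\frac14$, and the half-line solutions converge in $\rH^1$. The Dirichlet condition gives $\gamma_b\to0$. In the limit problem at the top we may take $\psi=e^{-(1+i)s}$. Since $\Re\Gamma'(0)=0$, this gives
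\[
(1+i)\dot W(0)=-\frac14\int_0^\infty\Gamma'\psi'=-\frac i4 .
\]
Hence $\gamma_t\to-\frac18$, and $\gamma_t<\gamma_b$ for small $s_0$ and $\delta$.

\smallskip
\emph{Step 3: Motion of the zero.} A variation $\dot U$ moves the zero $\zeta_0$ by
\begin{equation}\label{move}
\dot\zeta=\int_0^1\dot U\,(U-\zeta_0)^{-3}dz\Big/\int_0^1(U-\zeta_0)^{-3}dz .
\end{equation}
Rescale $s-s_0$ by $d^{1/3}$ near the two maxima of $U$. This shows that the measures $d^{2/3}(U-\zeta_0)^{-3}dz$ have bounded variation and concentrate at $s=s_0$. Their limiting masses are $-\frac{3\pi}8\xi_\delta^{-5/2}$ at the bottom and $-\frac{3\pi}8(\xi_\delta-\delta)^{-5/2}$ at the top. Thus, as $d\to0$,
\[
\dot\zeta\to\gamma_b+\varpi(\gamma_t-\gamma_b),\qquad
\varpi=\frac{(\xi_\delta-\delta)^{-5/2}}{\xi_\delta^{-5/2}+(\xi_\delta-\delta)^{-5/2}}=\frac12+\frac{5\delta}{8\xi_0}+O(\delta^2).
\]
For small $\delta>0$ we have $\Im\varpi<0$. Hence $\Im\dot\zeta>0$ for small $d$, and $\Im\zeta_\beta>\Im\zeta_0$ for small $\beta>0$.

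Put $\bU=(U_\beta,fV_\beta)/\Im\zeta_\beta$, $c=\Re\zeta_\beta/\Im\zeta_\beta$ and $b^2=2\beta(\Im\zeta_\beta)^{-4}$. This is a solution of \eqref{red} satisfying (i). It suffices to check (ii) and (iii) at $\beta=0$. There (iii) follows from \eqref{top}. By \eqref{move}, the variations $W$ and $\Gamma(\frac{1-z}d-s_0)$ of the spiral move the zero by $1+o(1)$ and $\varpi+o(1)$. These are independent over $\R$, which gives (ii). Finally $W_{\rE}=W/\Im\zeta_\beta$, so the assertion follows from \eqref{top} and $\Im\zeta_\beta>\Im\zeta_0$.
\end{proof}

\section{Spectrum of the Ekman--Stokes operator and non-uniqueness}\label{sec:spectrum}

The operator $A$ has compact resolvent and commutes with horizontal translations. So its spectrum consists of the eigenvalues of the Fourier modes $k\in\Z^2$. For $k\ne0$ we write an eigenfunction as $e^{ik\cdot x}(uk+f^{-1}qk^\perp)$ and put
\[
\bu=(u,q),\qquad \phi=\int_0^zu,\qquad \bG=(G_1,G_2)=(k\cdot v_{\rE},\,fk^\perp\cdot v_{\rE}).
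\]
The eigenvalue problem then reads, with a constant $P$,
\begin{equation}\label{eig}
(\lambda+\nu|k|^2+iG_1-\partial_z^2+J)\bu-i\phi\,\bG'=(P,0),\qquad \bu(0)=\bu'(1)=0,\quad\phi(1)=0 .
\end{equation}
We call $k$ \emph{critical} if \eqref{eig} has an eigenvalue with $\Re\lambda\ge-\pi^2/4$. By Remark~\ref{rem:gap}, $s(A)=-\pi^2/4$ if no $k\neq0$ is critical.

\begin{lem}[Inviscid limit]\label{lem:limit}
Consider a sequence of problems \eqref{eig} in which $k$ is critical, $f$ is bounded, $\eps:=1/(\nu|k|^2)\to0$, and $\eps\bG\to(U,Q)$ in $\rC^1$. Then $I(U;\cdot)$ has a zero with $\Im\zeta\ge1$.
\end{lem}

\begin{proof}
Normalize $\|\bu\|=1$ and put $\Lambda=1+\eps\lambda$, so that $\Re\Lambda\ge1-o(1)$. Testing with $\eps\bar\bu$ gives
\[
\Lambda+\eps\|\bu'\|^2+i\eps\int G_1|\bu|^2=i\eps\int\phi\,\bG'\cdot\bar\bu+O(\eps).
\]
Hence $\Lambda$ and $\eps\|\bu'\|^2$ are bounded, and $\|\phi\|\gtrsim1$. Along a subsequence $i\Lambda\to\zeta$ with $\Im\zeta\ge1$, and $\phi$ converges weakly in $\rH^1_0$ to a non-zero limit. For this limit, $(U-\zeta)\phi'-U'\phi$ is constant. So $\phi$ is a multiple of $(U-\zeta)\int_0^z(U-\zeta)^{-2}$, and $\phi(1)=0$ gives the claim.
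\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Apply Proposition~\ref{prop:persist} to a wave from Proposition~\ref{prop:all} with $b>0$, taking $|k_0|$ large. Since $c=0$, formula \eqref{ansatz} defines an equilibrium. It depends on $x$, so it differs from $v_{\rE}$.

Next take $b=0$, and carry out the construction with $2\nu$ in place of $\nu$. Then $\bU=\bU_{\rE}$, and the first mode of $\bu$ solves \eqref{eig} with $k=k_0$, $\lambda=0$ and viscosity $2\nu$. The Ekman spiral does not depend on $\nu$. So for the same boundary data and viscosity $\nu$, the number $\nu|k_0|^2>0$ is an eigenvalue.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
By reflection we may assume that $f>0$. Apply Proposition~\ref{prop:persist} to the wave from Proposition~\ref{prop:thin}, with $k_0=(1,0)$ and $\nu$ large. This gives a non-stationary travelling wave, and $v_{\rE}/\nu\to W_{\rE}$ in $\rC^2$ as $\nu\to\infty$.

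Suppose that critical modes exist for a sequence $\nu\to\infty$. Along a subsequence, $k$ is constant or $|k|\to\infty$. In Lemma~\ref{lem:limit} we then have $U=k\cdot W_{\rE}/|k|^2$ or $U=0$. In neither case does $I(U;\cdot)$ have a zero with $\Im\zeta\ge1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Apply Proposition~\ref{prop:persist} to the wave $\bU^0$ from Proposition~\ref{prop:thick}, with $k_0=(N,1)$, $N$ large and $|f|$ small. This gives an equilibrium different from $v_{\rE}$. It remains to exclude critical modes for the spiral $Rv_{\rE}$, $R\in[1/M,M]$.

\smallskip
\emph{Modes $k=nk_0$.} Here $\bG/(\nu|k|^2)=R\,\bU_{\rE}/n$. As $(N,f)\to(\infty,0)$, every limit of these functions is a real multiple of $\bU^0_{\rE}$. The dispersion function of such a multiple has no non-real zeros. By Lemma~\ref{lem:limit}, none of these modes is critical if $N$ is large and $|f|$ is small. We now fix $N$, so large that also $|Q_{\rE}'(1)|\gtrsim1$ for small $|f|$. The constants below do not depend on $f$, $k$ or $R$.

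\smallskip
\emph{The remaining modes.} If $k\notin\Z k_0$, then $|k\cdot e^\perp|\ge1/K$. By \eqref{UE}, $Q_{\rE}=Q_{\rE}(0)+Q_{\rE}'(1)z+O(f^2)$ in $\rC^2$. Therefore, with real constants $\kappa_0$ and $\kappa$,
\[
G_1=\kappa_0+\kappa z+g,\qquad |\kappa|\gtrsim1/|f|,\qquad \|g\|_{\rC^2}+\|G_2\|_{\rC^1}\le C|k| .
\]
Suppose that $\Re\lambda\ge-\pi^2/4$ in \eqref{eig}, and put $\omega=u'$. Then $\|u\|_\infty+\|\phi\|_\infty\le2\|\omega\|_{\rL^1}$. Test the second component of \eqref{eig} with $\bar q$. Since $\|q'\|^2\ge\frac{\pi^2}4\|q\|^2$ and $\nu|k|^2\ge\nu$, we get $\|q'\|\le C|k|\,\|\omega\|_{\rL^1}$. In particular $\omega\neq0$.

Differentiating the first component gives, with $\mu=\lambda+\frac{\pi^2}4+\nu|k|^2+i\kappa_0$,
\[
(\mu+i\kappa z)\omega-\omega''=\bigl(\tfrac{\pi^2}4-ig\bigr)\omega+ig''\phi+q',\qquad \omega(1)=0,\qquad\int_0^1(1-z)\,\omega=0 .
\]
The right-hand side has $\rL^1$-norm at most $C|k|\,\|\omega\|_{\rL^1}$, and $\Re\mu\ge\nu|k|^2$. For small $|f|$, Lemma~\ref{lem:couette} therefore yields
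\[
1\le C|k|\min\bigl\{1/(\nu|k|^2),\,\delta(\kappa)\bigr\},
\]
where $\delta(\kappa)\to0$ as $|\kappa|\to\infty$. The first entry bounds $|k|$. The second then gives a contradiction for $|f|\le f_0$.
\end{proof}

\section{Global wellposedness and convergence}\label{sec:global}

Fix $\nu>0$ and $f\neq0$. For real vector fields $v$ put
\[
\cD(v)=\nu\|\nabla_{\rH}v\|^2+\|\partial_zv\|^2,\qquad \cP(v)=-\int_\Omega w\,v_{\rE}'\cdot v .
\]
Then $\langle Av,v\rangle=\cP(v)-\cD(v)$ on $X_1$. As a supremum of affine functions of the boundary data, $\alpha$ is convex and continuous.

For non-zero data choose $k$ with $k^\perp\cdot v_{\rE}'\not\equiv0$. On this Fourier mode, $\cP$ is affine in the unconstrained $k^\perp$-component, and non-constant if $w\ne0$. So $\cP$ takes positive values, and $\alpha\to\infty$ along every ray of data. Hence the sublevel sets of $\alpha$ are compact.

\begin{lem}[Spectral bound and numerical range]\label{lem:gap}
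If $\alpha>-\pi^2/4$, then $s(A)<\alpha$.
\end{lem}

\begin{proof}
Otherwise there is an eigenvalue $\alpha+i\sigma$ with eigenfunction $e^{ik\cdot x}y(z)$, where $k\ne0$ and $y$ is analytic. The non-negative Hermitian form $\alpha\|v\|^2-\Re\langle Av,v\rangle$ vanishes at this function. So it is an eigenfunction of the symmetric part of $A$, and hence of the skew part. The latter statement reads
\[
2i(\sigma+k\cdot v_{\rE})y+2fy^\perp-iv_{\rE}'\int_0^zk\cdot y+ik\int_0^zv_{\rE}'\cdot y=Ck,
\]
and $C=0$ because $y(0)=0$.

Since $\alpha>-\pi^2/4$, the spiral is not constant. Write $y=z^ny_n+\dots$ and $v_{\rE}=v_{\rE}(0)+z^ma+\dots$, with $y_n\neq0$, $a\ne0$, $n\ge1$ and $m\in\{1,2\}$. The matrix $N=2i(\sigma+k\cdot v_{\rE}(0))+2f(\cdot)^\perp$ is skew-Hermitian. At order $z^n$ we get $Ny_n=0$, so we may take $y_n=(1,\pm i)$.

Multiply the coefficient of $z^{n+m}$ by $\bar y_n$. The term containing $N$ drops out. With $X=(k\cdot y_n)(a\cdot\bar y_n)$ we obtain
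\[
4\Re X-\frac m{n+1}X+\frac m{n+m}\bar X=0 .
\]
This forces $X=0$, whereas $|X|=|k||a|\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We use two known results.
\begin{itemize}
\item For all boundary data, $A$ has maximal regularity on bounded intervals, and on $\R_+$ if $s(A)<0$. Local strong solutions exist, are unique, and continue as long as $v_d=v-v_{\rE}$ stays bounded in $\rL^2_t\rH^2$ \cite[Propositions 4.2, 4.4, 5.1]{Bin}.
\item The primitive equations with $f=0$, zero boundary data, initial value in $\rH^1\cap X_0$ vanishing at the bottom, and a force in $\rL^2(0,T;\rL^2)$ have a unique strong solution on $(0,T)$ \cite[Proposition 3.2(a)]{GGHHK}. Rescaling reduces our viscosities to the isotropic case treated there.
\end{itemize}

\emph{Global existence.} We have $\frac12\frac d{dt}\|v_d\|^2=\cP(v_d)-\cD(v_d)$ and $|\cP(v_d)|\le C\|v_d\|\cD(v_d)^{1/2}$. If the maximal time $T$ were finite, Gronwall's inequality would give $v_d\in\rL^2(0,T;\rH^1)$. Then $-v_{\rE}\cdot\nabla_{\rH}v_d-wv_{\rE}'-fv_d^\perp$ is a force in $\rL^2(0,T;\rL^2)$. The second result gives $v_d\in\rL^2(0,T;\rH^2)$, a contradiction.

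\smallskip
\emph{A uniform basin of attraction.} By Lemma~\ref{lem:gap}, $s(A)<0$ on the compact set $\{\alpha\le0\}$. The operator $A\in\mathcal L(X_1,X_0)$ depends continuously on the data. So for small $\gamma_0,\omega>0$, the operator $A+\omega$ has maximal regularity on $\R_+$, uniformly on $\{\alpha\le\gamma_0\}$. In particular $s(A)<0$ on this set. The nonlinearity is a bounded bilinear map $\rH^{3/2}\times\rH^{3/2}\to\rL^2$ \cite[Lemma 5.1]{HK}. The contraction principle for $e^{\omega t}v_d$ now gives one radius $r>0$, valid on all of $\{\alpha\le\gamma_0\}$, such that $\|v_d(t_0)\|_{\rH^1}<r$ implies exponential decay in $\rH^1$.

\smallskip
\emph{Every solution enters the basin.} Let $\alpha\le\gamma\le\min\{\gamma_0,1\}$ with $\gamma>0$. Poincar\'e's inequality gives $\cP\le(1+\frac\gamma2)\cD$, hence $(1-\gamma)\cP\le(1-\frac\gamma2)\cD$. Testing the equation for $v_d$ with $\psi=v_{\rE}-v_g$ yields
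\[
\frac d{dt}\int_\Omega v_d\cdot\psi=-\cP(v_d)-\int_\Omega(\partial_zv_d\cdot\psi'+fv_d^\perp\cdot\psi).
\]
Let $m$ be the horizontal mean of $v_d$. The last integral depends only on $m$ and is at most $C\cD(m)^{1/2}$ in modulus. Also $\cP(v_d)=\cP(v_d-m)$ and $\cD(v_d)=\cD(m)+\cD(v_d-m)$. Therefore
\[
\frac12\frac d{dt}\|v_d+\gamma\psi\|^2\le-\frac\gamma2\cD(v_d-m)-\cD(m)+C\gamma\,\cD(m)^{1/2}\le-\frac\gamma2\cD(v_d)+C\gamma^2,
\]
with $C$ uniform on $\{\alpha\le1\}$. It follows that $\liminf_{t\to\infty}\cD(v_d(t))\le2C\gamma$. If $\gamma$ is small enough, every solution thus satisfies $\|v_d(t_0)\|_{\rH^1}<r$ at some time $t_0$. We take $\alpha_0=\gamma$.
\end{proof}

\appendix
\section{An estimate for Couette flow}

We use Wasow's theorem \cite{Was,Rom} in the form given in \cite[Lemma 8.1]{CLWZ}: the function $A_0(\zeta)=\int_{e^{i\pi/6}\zeta}^\infty\operatorname{Ai}(t)\,dt$ has no zeros in the half-plane $\Im\zeta\le0$. The splitting into a Dirichlet solution and a boundary layer follows \cite{CLWZ}.

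\begin{lem}[$\rL^1$-bound]\label{lem:couette}
There are $C,\kappa_*>0$ and a function $\delta(\kappa)\to0$, as $|\kappa|\to\infty$, with the following property. Let $\Re\mu>0$, let $\kappa$ be real with $|\kappa|\ge\kappa_*$, and let
\[
(\mu+i\kappa z)\omega-\omega''=F,\qquad\omega(1)=0,\qquad\int_0^1(1-z)\,\omega=0 .
\]
Then $\|\omega\|_{\rL^1}\le\min\{C/\Re\mu,\,\delta(\kappa)\}\|F\|_{\rL^1}$.
\end{lem}

\begin{proof}
Write $\omega=\omega_1+\omega(0)\omega_*$. Here $\omega_1\in\rH^1_0$ solves the equation with right-hand side $F$, and $\omega_*$ solves the homogeneous equation with $\omega_*(0)=1$, $\omega_*(1)=0$.

\smallskip
\emph{The Dirichlet part.} Kato's inequality gives $\Re\mu\,\|\omega_1\|_{\rL^1}\le\|F\|_{\rL^1}$, and the energy estimate gives $\|\omega_1'\|_{\rL^2}\le\|F\|_{\rL^1}$. Let $|\kappa|\to\infty$ with $\|F\|_{\rL^1}=1$, and divide the equation by $|\mu|+|\kappa|$. Every uniform limit of $\omega_1$ is annihilated by a non-zero affine function, so it vanishes. Thus $\omega_1$ satisfies the asserted bound. By the integral condition, it remains to prove that
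\begin{equation}\label{nocancel}
\|\omega_*\|_{\rL^1}\le C\,\Bigl|\int_0^1(1-z)\,\omega_*\Bigr|\qquad\text{for large }|\kappa| .
\end{equation}

\emph{Decay of $\omega_*$.} The energy identity gives $-\Re(\omega_*'\bar\omega_*)(z)\ge\int_z^1|\omega_*'|^2$. Put $\Theta(z)=|\mu+i\kappa z|^{1/2}+|\kappa|^{1/3}$. We claim that $\int_z^1|\omega_*'|^2\gtrsim\Theta(z)|\omega_*(z)|^2$, uniformly in $z,\mu,\kappa$. Otherwise there is a sequence of functions $\omega_*(z+s/\Theta(z))/\omega_*(z)$ whose Dirichlet integrals in $s>0$ tend to zero. They vanish at their right endpoints, so their intervals exhaust $(0,\infty)$, and they converge locally to $1$. But the limit solves
\begin{equation}\label{half}
\tilde\omega''=(\tilde\mu+i\tilde\kappa s)\tilde\omega,\qquad\Re\tilde\mu\ge0,\qquad|\tilde\mu|^{1/2}+|\tilde\kappa|^{1/3}=1,
\end{equation}
which is impossible. Hence $-(\log|\omega_*|)'\gtrsim\Theta$. From $\mu=2(\mu+i\kappa z)-(\mu+2i\kappa z)$ we get $\int_0^z\Theta\gtrsim z\,\Theta(0)$. Therefore $|\omega_*(z)|\le e^{-\Theta(0)z/C}$.

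\smallskip
\emph{Proof of \eqref{nocancel}.} Let $|\kappa|\to\infty$, so that $\Theta(0)\to\infty$. Along a subsequence, $\omega_*(s/\Theta(0))$ converges to a decaying solution $\tilde\omega$ of \eqref{half} with $\tilde\omega(0)=1$. By the decay estimate,
\[
\Theta(0)\|\omega_*\|_{\rL^1}\le C,\qquad\Theta(0)\int_0^1(1-z)\,\omega_*\to\int_0^\infty\tilde\omega .
\]
If $\tilde\kappa=0$, the last integral equals $\tilde\mu^{-1/2}\neq0$. Otherwise we may assume by conjugation that $\tilde\kappa>0$. Then $\tilde\omega$ is a multiple of $\operatorname{Ai}(e^{i\pi/6}(\tilde\kappa^{1/3}s+\zeta))$, where $\zeta=-i\tilde\mu\tilde\kappa^{-2/3}$ has $\Im\zeta\le0$. So $\int_0^\infty\tilde\omega$ is a non-zero multiple of $A_0(\zeta)\neq0$. This proves \eqref{nocancel}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BDG} D. Bian, S. Dai, E. Grenier, Subcritical bifurcations of shear flows, arXiv:2603.06322.
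\bibitem{BGH} D. Bian, E. Grenier, M. Haragus, Bifurcations of viscous shear flows in a strip, arXiv:2501.02202.
\bibitem{Bin} T. Binz, The Ekman spiral in primitive equations with wind-driven boundary conditions and Coriolis force, arXiv:2507.20031.
\bibitem{BRR} F. Brezzi, J. Rappaz, P.-A. Raviart, Finite dimensional approximation of nonlinear problems I, Numer. Math. 36 (1980).
\bibitem{CT} C. Cao, E. S. Titi, Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics, Ann. of Math. 166 (2007).
\bibitem{CLWZ} Q. Chen, T. Li, D. Wei, Z. Zhang, Transition threshold for the 2-D Couette flow in a finite channel, Arch. Ration. Mech. Anal. 238 (2020); arXiv:1808.08736.
\bibitem{DCG} D. Darrow, E. Carlson, D. Goluskin, Quartic Lyapunov functions for global fluid stability, arXiv:2606.18232.
\bibitem{DC} C. R. Doering, P. Constantin, Energy dissipation in shear driven turbulence, Phys. Rev. Lett. 69 (1992).
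\bibitem{Ekm} V. W. Ekman, On the influence of the earth's rotation on ocean-currents, Ark. Mat. Astr. Fys. 2 (1905).
\bibitem{FS} A. Fischer, J. Saal, On instability of the Ekman spiral, Discrete Contin. Dyn. Syst. Ser. S 6 (2013).
\bibitem{FGC} F. Fuentes, D. Goluskin, S. Chernyshenko, Global stability of fluid flows despite transient growth of energy, Phys. Rev. Lett. 128 (2022).
\bibitem{GGHHK} Y. Giga, M. Gries, M. Hieber, A. Hussein, T. Kashiwabara, Analyticity of solutions to the primitive equations, Math. Nachr. 293 (2020); arXiv:1710.04860.
\bibitem{GS} Y. Giga, J. Saal, Uniform exponential stability of the Ekman spiral, Ark. Mat. 53 (2015).
\bibitem{GC} P. Goulart, S. Chernyshenko, Global stability analysis of fluid flows using sum-of-squares, Physica D 241 (2012).
\bibitem{HK} M. Hieber, T. Kashiwabara, Global strong well-posedness of the three dimensional primitive equations in $L^p$-spaces, Arch. Ration. Mech. Anal. 221 (2016).
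\bibitem{MC} G. Michel, G. P. Chini, Multiple scales analysis of slow--fast quasi-linear systems, Proc. R. Soc. A 475 (2019).
\bibitem{Nag} M. Nagata, Three-dimensional finite-amplitude solutions in plane Couette flow: bifurcation from infinity, J. Fluid Mech. 217 (1990).
\bibitem{Pen} O. Penrose, Electrostatic instabilities of a uniform non-Maxwellian plasma, Phys. Fluids 3 (1960).
\bibitem{Ren} M. Renardy, Ill-posedness of the hydrostatic Euler and Navier--Stokes equations, Arch. Ration. Mech. Anal. 194 (2009).
\bibitem{Rom} V. A. Romanov, Stability of plane-parallel Couette flow, Funct. Anal. Appl. 7 (1973).
\bibitem{Stu} J. T. Stuart, On the non-linear mechanics of hydrodynamic stability, J. Fluid Mech. 4 (1958).
\bibitem{Was} W. Wasow, On small disturbances of plane Couette flow, J. Res. Nat. Bur. Standards 51 (1953).
\end{thebibliography}

\end{document}
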